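\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{thm}{Theorem}
\renewcommand*{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ee}{\mathbf e}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Tropical types and infinite SAGBI bases for Grassmannians}
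\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal minors of a generic $r\times n$ matrix generate the coordinate ring of the Grassmannian. They fail to be a SAGBI basis for some monomial orders, and we consider the question of whether finitely many further polynomials always repair the failure. We show that they do not. Whenever $(r-2)(n-r-2)\geq 4$, that is, for every Grassmannian of infinite cluster type, some initial algebra of the coordinate ring is not finitely generated. For larger matrices this happens for reverse lexicographic orders, and for almost all weights in a nonempty open set. In the latter case the Newton--Okounkov body is not a rational polytope. The proofs view the weights as an arrangement of tropical hyperplanes and extend its type data from points to networks of points.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

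The theory of \emph{SAGBI bases} was introduced by Robbiano and Sweedler \cite{RS} and by Kapur and Madlener \cite{KM} as a counterpart of Gr\"obner bases for subalgebras. Given a monomial order, the \emph{initial algebra} $\inn(R)$ of a subalgebra $R$ of a polynomial ring is spanned by the initial monomials of its elements. A SAGBI basis is a subset of $R$ whose initial monomials generate $\inn(R)$. A finite SAGBI basis gives a flat degeneration of $R$ to a toric ring, but a finitely generated algebra need not have one.

The standard example of the theory is the \emph{Pl\"ucker algebra} $R_{r,n}$, generated by the maximal minors of an $r\times n$ matrix $X$ of indeterminates over a field $\kk$. It is the homogeneous coordinate ring of the Grassmannian $\Gr(r,n)$. For a diagonal order the minors form a SAGBI basis; see \cite[Chapter 11]{St}.

\subsection{Varying the monomial order}
The maximal minors are a Gr\"obner basis of their ideal for \emph{every} monomial order, by work of Bernstein, Sturmfels and Zelevinsky \cite{BZ,SZ}. Speyer and Sturmfels \cite{SS} found that the corresponding statement for SAGBI bases fails for $3\times 6$ matrices. Mohammadi and Shaw \cite{MS} traced this failure to a hexagonal cell in an arrangement of tropical lines. Many families of orders for which the minors do suffice have since been found; see for instance \cite{CMZ,HO,Ko}. Bruns and Conca \cite{BC} studied by computer how the minors extend to a SAGBI basis, and for $R_{3,6}$ they obtained a finite set that works for all orders. This leaves a basic question, which to our knowledge has remained open.

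\begin{question}\label{q:main}
Does $R_{r,n}$ have a finite SAGBI basis for every monomial order? Does it even have a finite \emph{universal} SAGBI basis?
\end{question}

We use tropical types as in the work of Almousa, Dochtermann and Smith \cite{ADS} on toric edge ideals, which builds on \cite{BY,DJS,DS,FR}. They regard a weight matrix as an arrangement of tropical hyperplanes and read monomials from the \emph{types} of points. An algebraic question about the initial ideal then becomes a question about connectivity in a bipartite graph. We apply types to initial algebras, although we do not need their cellular resolutions. The type of one point gives the initial term of a minor. We show that the types along a bipartite network of points give the initial term of an invariant of higher degree, and that connectivity of the network rules out cancellation.

\subsection{Our contributions}
The field $\kk$ is arbitrary and $1\leq r<n$. Our first result answers both parts of Question \ref{q:main} in the negative.

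\begin{thm}[Theorem \ref{thm:main}, Corollary \ref{cor:rees}]\label{thm:A}
Suppose $(r-2)(n-r-2)\geq 4$. Then there is a monomial order for which $\inn(R_{r,n})$ is not finitely generated. For the ideal $I$ of maximal minors and the same order, $\bigoplus_k\inn(I^k)t^k$ is not finitely generated.
\end{thm}

The minimal cases are $\Gr(3,9)$, $\Gr(4,8)$ and $\Gr(6,9)$. By Scott's classification \cite{Sc}, the hypothesis says exactly that $R_{r,n}$ is a cluster algebra of infinite type, although cluster algebras play no role in the proof. Among the Grassmannians with $r,n-r\geq 3$, four cases of Question \ref{q:main} remain undecided; see Section \ref{sec:further}.

On a larger matrix one of the classical orders will do.

\begin{thm}[Theorem \ref{thm:revlex}]\label{thm:B}
If $r\geq 9$ and $n-r\geq 6$, then $R_{r,n}$ has no finite SAGBI basis for some reverse lexicographic order.
\end{thm}

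The orders behind Theorem \ref{thm:A} come from special integer weights. Our last result shows that infinite generation also occurs for generic weights, and that it is typical when $n$ is large.

\begin{thm}[Theorem \ref{thm:open}, Corollary \ref{cor:random}]\label{thm:C}
Suppose $(r-2)(n-r-2)>4$ and $n-r\geq 5$. There is a nonempty open set $\cU\subset\RR^{r\times n}$ such that, for every weight matrix in $\cU$ with $\QQ$-linearly independent entries, $\inn(R_{r,n})$ is not finitely generated and the Newton--Okounkov body is not a rational polytope. These weights give continuum many distinct initial algebras. For fixed $r\geq3$ and Gaussian weights, the probability that a finite SAGBI basis exists decays exponentially in $n$.
\end{thm}

We borrow several further ideas. Our invariants are tensor diagrams, as studied by Kuperberg \cite{Kup} and by Fomin and Pylyavskyy \cite{FP}. The relation between valuations of such invariants and lengths of networks appears in work of Le and O'Dorney \cite{LO}. For $r=3$ our basic network is a honeycomb of Knutson and Tao \cite{KT}. Finally, we use a permutation symmetry to show that a cone of initial exponents is not closed. This device comes from the invariant theory of finite groups \cite{Kur,Re,TT}.

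\subsection{Running example}
The following example contains the main point of the paper.

\begin{example}\label{ex:running}
Consider the weight matrix
\[
W=\begin{bmatrix}
3&2&1&0&0&0&1&2&3\\
1&2&3&3&2&1&0&0&0\\
0&0&0&1&2&3&3&2&1
\end{bmatrix},
\]
with columns named $1^+,1^0,1^-,2^+,2^0,2^-,3^+,3^0,3^-$. Read row indices modulo $3$ and put
\[
x^\alpha=\prod_{a=1}^3x_{a,a^+},\qquad
x^\delta=\prod_{a=1}^3x_{a,a^+}x_{a,a^0}x_{a,a^-},\qquad
x^{\rho\delta}=\prod_{a=1}^3x_{a+1,a^+}x_{a+1,a^0}x_{a+1,a^-}.
\]
We will cut open the hexagon in Figure \ref{fig:honeycomb} and join $k$ copies in a chain. This produces elements of $R_{3,9}$ whose unique terms of largest weight are $\pm x^{\alpha+k\delta}$ and $\pm x^{\alpha+k\rho\delta}$. If an initial algebra refining $W$ were finitely generated, it would contain a power of $x^\delta$ and a power of $x^{\rho\delta}$. This is impossible, since these monomials differ by a permutation of the rows, so an element of $R_{3,9}$ involves $x^{m\delta}$ if and only if it involves $x^{m\rho\delta}$.
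\end{example}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \lab/\ang in {1/0,2/120,3/240}{
\begin{scope}[rotate=\ang]
\draw[thick] (30:1)--(90:1)--(150:1);
\draw[thick] (90:1)--(90:2);
\draw (90:2)-- ++(150:1) ++(150:.4) node{$\lab^+$};
\draw (150:1)-- ++(150:1) ++(150:.4) node{$\lab^0$};
\draw (210:2)-- ++(150:1) ++(150:.4) node{$\lab^-$};
\end{scope}}
\foreach \ang in {90,210,330}{
\filldraw[fill=white] (\ang:1) circle (3pt);
\fill (\ang:2) circle (3pt);
\fill (\ang+60:1) circle (3pt);}
\end{tikzpicture}
\caption{A network in $\RR^3/\RR\mathbf 1$ attached to the nine columns of $W$. Sources are white and sinks are black.}
\label{fig:honeycomb}
\end{figure}

\subsection{Organization and notation}
Section \ref{sec:background} collects facts about initial algebras and types. Section \ref{sec:networks} constructs the invariants. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:infinite}, and Theorem \ref{thm:C} in Section \ref{sec:generic}. Section \ref{sec:further} lists what remains open. We use the following notation.
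\begin{itemize}
\item The rows of $X=(x_{aj})$ are indexed by $\ZZ/r=\{1,\dots,r\}$, and $[J]$ is the maximal minor on the column set $J$.
\item Exponents are matrices $A\in\NN^{r\times n}$, and $E_{aj}$ is the exponent of $x_{aj}$. The \emph{rotation} $\rho$ is the linear map with $\rho E_{aj}=E_{a+1,j}$.
\item For $W\in\RR^{r\times n}$ with columns $w_j$, the weight of $x^A$ is $W\cdot A=\sum w_{aj}A_{aj}$.
\item The unit vectors of $\RR^r$ are $\ee_a$, and $p(I)=\sum_{a\in I}p_a$ for $p\in\RR^r$ and $I\subseteq\ZZ/r$.
\end{itemize}

\section{Initial algebras and tropical types}\label{sec:background}

\subsection{Initial semigroups}
We give each maximal minor degree one. An element of $R_{r,n}$ of degree $d$ is homogeneous of degree $d$ in every row of $X$, and we write $\deg A=d$ if all row sums of $A$ equal $d$. The algebra $R_{r,n}$ is also graded by the degree in each column. Hence every initial monomial comes from an element that is homogeneous in all columns.

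\begin{definition}[Initial semigroup]
For a monomial order $\prec$, let $\Gamma_\prec$ be the semigroup of exponents of the initial (largest) monomials of nonzero elements of $R_{r,n}$. Let $C_\prec$ be the closure of the convex cone it spans. The degree one slice of $C_\prec$ is the \emph{Newton--Okounkov body}. We say that $\prec$ \emph{refines} $W$ if $W\cdot A<W\cdot B$ implies $x^A\prec x^B$ for monomials of equal total degree.
\end{definition}

A finite SAGBI basis exists if and only if $\Gamma_\prec$ is finitely generated.

\begin{lemma}\label{lem:basic}
Let $\prec$ be a monomial order.
\begin{enumerate}
\item If $x^A$ occurs in $f\in R_{r,n}$ and $\pi$ permutes the rows, then $x^{\pi A}$ occurs in $f$. In particular $x^{\pi A}\preceq x^A$ for all $A\in\Gamma_\prec$.
\item If $\Gamma_\prec$ is finitely generated and contains $A+kB$ for all $k\geq1$, then it contains $mB$ for some $m\geq 1$.
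\end{enumerate}
\end{lemma}

\begin{proof}
Permuting the rows multiplies the degree $d$ part of $f$ by $\sgn(\pi)^d$, which gives (1). In (2) the cone spanned by the generators is closed, so it contains $B=\lim_k (A+kB)/k$. Since $B$ is integral, it is a nonnegative rational combination of the generators.
\end{proof}

The next lemma lets us enlarge the matrix.

\begin{lemma}\label{lem:border}
Let $\widetilde X$ be obtained from $X$ in one of the following ways, and let $\prec'$ be a monomial order on $\kk[\widetilde X]$ that restricts to $\prec$.
\begin{enumerate}
\item Add a column $*$. Put $\iota(A)=A$.
\item Add a row $*$ and a column $*$, and assume $x_{a*}x_{*j}\prec' x_{aj}x_{**}$ for all entries $x_{aj}$ of $X$. Put $\iota(A)=A+(\deg A)E_{**}$.
\end{enumerate}
Then $\iota(\Gamma_\prec)\subseteq\Gamma_{\prec'}$. If $\Gamma_{\prec'}$ is finitely generated, then so is $\Gamma_\prec$.
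\end{lemma}

\begin{proof}
Let $s(A)$ be the sum of column $*$ of $A$, so that $0\leq s\leq\deg$ on $\Gamma_{\prec'}$. In case (1), the elements of degree zero in column $*$ are the polynomials in the minors avoiding that column. Hence $\iota(\Gamma_\prec)=\Gamma_{\prec'}\cap\{s=0\}$.

In case (2), the elements of degree $d$ having degree $d$ in column $*$ are the forms of degree $d$ in the minors containing that column. These are the polynomials $x_{**}^df(X')$, where $f\in R_{r,n}$ has degree $d$ and $X'$ is the Schur complement, with entries $x_{aj}-x_{a*}x_{*j}/x_{**}$. Extend $\prec'$ to Laurent monomials. The entries of $X'$ have initial terms $x_{aj}$, so $f(X')$ and $f(X)$ have the same initial term. Hence $\iota(\Gamma_\prec)=\Gamma_{\prec'}\cap\{s=\deg\}$.

In both cases $\iota(\Gamma_\prec)$ is the zero set of a nonnegative linear function on $\Gamma_{\prec'}$. It is therefore generated by those generators of $\Gamma_{\prec'}$ that it contains.
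\end{proof}

\subsection{Types}
Each column $w_j$ of $W$ is the apex of a tropical hyperplane, namely the set of points $y\in\RR^r$ for which $w_j-y$ has at least two largest coordinates. The type of a point records which sectors of these hyperplanes contain it. We use the opposite sign convention to \cite{ADS}, and we need a version for subsets.

\begin{definition}[Type]
For $p\in\RR^r$ and $1\leq m<r$, let $\type_m(p)$ be the collection of $m$-element sets $I\subset\ZZ/r$ that maximize $p(I)$. For $m=1$ we identify singletons with their elements. The \emph{type} of a point $y$ with respect to $W$ is the list of sets $\type_1(w_j-y)$, for $1\leq j\leq n$.
\end{definition}

Suppose that $\type_1(w_{j_a}-y)=\{a\}$ for $a=1,\dots,r$. Subtracting $y$ from all columns changes the weights of all terms of a minor by the same amount. Hence $\prod_a x_{a,j_a}$ is the unique heaviest monomial of $[j_1,\dots,j_r]$. We now generalize this observation.

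\section{Networks and their initial terms}\label{sec:networks}

\subsection{Types of networks}

\begin{definition}[Network]
A \emph{network} $N$ is a finite directed graph whose vertices are the \emph{columns} $1,\dots,n$ and some \emph{inner} vertices, each of which is a \emph{source} or a \emph{sink}. Every edge runs from a column or a source to a sink. Edges starting at columns are \emph{legs}. Each edge has a multiplicity $m(e)\in\{1,\dots,r-1\}$. Legs have multiplicity one, and the multiplicities at each inner vertex add up to $r$.

A \emph{coloring} $\kappa$ assigns to each edge a set $\kappa(e)\subset\ZZ/r$ of size $m(e)$, so that the sets at each inner vertex partition $\ZZ/r$. Its exponent $\nu(\kappa)$ is the sum over all legs of $E_{aj}$, where $j$ is the column of the leg and $a$ is its color.
\end{definition}

Fix an ordering of the edges at each inner vertex. Listing the sets $\kappa(e)$ in this order, each one increasingly, gives a permutation of $1,\dots,r$ at that vertex. Let $\sgn(\kappa)$ be the product of the signs of these permutations, and define
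\[
f_N=\sum_\kappa\sgn(\kappa)\,x^{\nu(\kappa)}.
\]

\begin{lemma}\label{lem:invariant}
The polynomial $f_N$ lies in $R_{r,n}$.
\end{lemma}

\begin{proof}
Let $V=\kk^r$. Attach to each sink the wedge product $\bigotimes_e\bigwedge^{m(e)}V\to\bigwedge^rV=\kk$. Attach to each source the corresponding form for $V^*$, viewed as an element of $\bigotimes_e\bigwedge^{m(e)}V$. Attach to each leg its column of $X$. Contracting along the edges in the standard bases gives $f_N$. The tensors at the inner vertices are invariant under the algebraic group $\SL_r$, and hence so is $f_N$. By the first fundamental theorem of invariant theory, $\kk[X]^{\SL_r}=R_{r,n}$ in every characteristic \cite{DP}.
\end{proof}

\begin{definition}[Placement]
A \emph{placement} of $N$ for $W$ assigns a point $y_v\in\RR^r$ to each vertex, with $y_j=w_j$ for each column $j$. The \emph{type} of an edge $e$ from $u$ to $v$ is $\type(e)=\type_{m(e)}(y_u-y_v)$. A coloring is \emph{compatible} with the placement if $\kappa(e)\in\type(e)$ for all $e$.
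\end{definition}

\begin{prop}\label{prop:certificate}
If a placement of $N$ for $W$ has exactly one compatible coloring $\kappa$, then $\pm x^{\nu(\kappa)}$ is the unique term of $f_N$ of largest weight.
\end{prop}

\begin{proof}
Let $|y|$ denote the sum of the coordinates of $y$. For any coloring $\kappa'$, the partition condition at the inner vertices gives
\[
\sum_{e\colon u\to v}(y_u-y_v)(\kappa'(e))
=W\cdot\nu(\kappa')+\sum_{\text{sources }u}|y_u|-\sum_{\text{sinks }v}|y_v|.
\]
The last two sums do not depend on $\kappa'$. The coloring $\kappa$ maximizes every summand on the left, and no other coloring does. So $W\cdot\nu(\kappa')<W\cdot\nu(\kappa)$ for $\kappa'\neq\kappa$.
\end{proof}

\subsection{Necklaces and chains}
We obtain infinitely many networks from a single one that contains a cycle.

\begin{definition}[Necklace]\label{def:necklace}
A \emph{necklace} for $W$ is a network $N$ with a coloring $\kappa$ and a placement $y$ satisfying the following conditions.
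\begin{enumerate}
\item[(N1)] Each column has exactly one leg. The underlying graph on the inner vertices is connected and has exactly one cycle.
\item[(N2)] Each $\kappa(e)$ is a cyclic interval of $\ZZ/r$, and $\type(e)=\{\kappa(e),\kappa(e)+1\}$.
\item[(N3)] There are an edge $e_0\colon P\to Q$ of multiplicity one on the cycle, and columns $j_1,\dots,j_r$, such that $\type_1(w_{j_a}-y_P)=\{a\}$ for all $a$.
\end{enumerate}
We put $\delta=\nu(\kappa)$ and $\alpha=\sum_aE_{a,j_a}$.
\end{definition}

The shifted coloring $\kappa+1$ is also compatible, and its exponent is $\rho\delta$. The identity in the proof of Proposition \ref{prop:certificate} shows that $W\cdot\delta=W\cdot\rho\delta$. By (N1) we have $\delta\neq\rho\delta$.

\begin{prop}\label{prop:chain}
Suppose $W$ has a necklace. For each $k\geq1$ there are elements of $R_{r,n}$ whose unique terms of largest weight are $\pm x^{\alpha+k\delta}$ and $\pm x^{\alpha+k\rho\delta}$, respectively. These elements depend only on $k$, $N$, $\kappa$, $e_0$ and $j_1,\dots,j_r$.
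\end{prop}

\begin{proof}
Let $c$ be the color of $e_0$. Take $k$ copies of $N-e_0$ that share their columns, and let $P_i$ and $Q_i$ be the copies of $P$ and $Q$. Add
\begin{itemize}
\item a new sink $Q_{k+1}$, with a leg from $j_a$ for each $a\neq c$;
\item an edge $P_i\to Q_{i+1}$ of multiplicity one for $1\leq i\leq k$;
\item a leg from $j_c$ to $Q_1$.
\end{itemize}
We call this network the \emph{chain}. Its inner vertices form a connected graph, since $e_0$ lies on a cycle. Color each copy by $\kappa$, the edges $P_i\to Q_{i+1}$ by $c$, and the new leg from $j_a$ by $a$. This coloring $\kappa_k$ has exponent $\alpha+k\delta$.

Place each copy according to $y$, and place $Q_{k+1}$ at $y_P$. The legs at $Q_{k+1}$ have types $\{a\}$ by (N3). In the sum
\[
w_{j_c}-y_Q=(w_{j_c}-y_P)+(y_P-y_Q),
\]
coordinate $c$ is the unique largest coordinate of the first summand and a largest coordinate of the second. So the new leg at $Q_1$ has type $\{c\}$. Every color is allowed on $P_k\to Q_{k+1}$, and all other edges have the types given by (N2). Thus $\kappa_k$ is compatible.

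Now consider any compatible coloring. The legs at $Q_{k+1}$ force the color $c$ on $P_k\to Q_{k+1}$. Hence each edge either keeps its color $\kappa_k(e)$ or is shifted to $\kappa_k(e)+1$. At an inner vertex the sets $\kappa_k(e)$ divide $\ZZ/r$ into cyclic intervals. A shifted interval takes the first element of the next interval, which must then be shifted as well. So either all edges at the vertex are shifted or none is. The new leg at $Q_1$ is not shifted, and by connectivity no edge is. Therefore $\kappa_k$ is the only compatible coloring, and Lemma \ref{lem:invariant} and Proposition \ref{prop:certificate} give the first element.

For the second, repeat the construction with $\kappa+1$ and $c+1$ in place of $\kappa$ and $c$. The edges can now only be shifted backwards, and the same argument applies.
\end{proof}

\subsection{Two necklaces}

\begin{lemma}\label{lem:three}
The matrix $W$ of Example \ref{ex:running} has a necklace, with $\alpha$ and $\delta$ as given there.
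\end{lemma}

\begin{proof}
Take three sources at the points $\ee_a$, and six sinks at the points $\ee_a+\ee_b$, where $a=b$ is allowed. For all $a,b\in\ZZ/3$ draw an edge from $\ee_a$ to $\ee_a+\ee_b$ with color $b+1$. Its difference vector is $-\ee_b$, of type $\{b+1,b+2\}$. Attach the columns $a^+,a^0,a^-$ by legs of color $a$ to the sinks $2\ee_a$, $\ee_a+\ee_{a+1}$, $2\ee_{a+1}$, respectively. These legs have difference vector $\ee_a+\ee_{a+1}$, of type $\{a,a+1\}$.

The result is the network of Figure \ref{fig:honeycomb}. All three colors occur at each inner vertex, and (N1) and (N2) hold. For (N3), let $e_0$ be the edge from $\ee_1$ to $\ee_1+\ee_2$ and let $j_a=a^+$. The vector $w_{a^+}-\ee_1=3\ee_a+\ee_{a+1}-\ee_1$ has type $\{a\}$.
\end{proof}

\begin{lemma}\label{lem:four}
The following $4\times 8$ matrix has a necklace:
\[
\begin{bmatrix}
3&1&0&0&0&0&1&3\\
1&3&3&1&0&-2&-2&0\\
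0&0&1&3&3&1&0&0\\
0&-2&-2&0&1&3&3&1
\end{bmatrix}.
\]
\end{lemma}

\begin{proof}
Take sources $P$ at $-\ee_4$ and $P'$ at $-\ee_2$. Take sinks $S_1,S_2,S_3,S_4$ at $2\ee_1$, $2\ee_2-2\ee_4$, $2\ee_3$, $2\ee_4-2\ee_2$. For each $a$, attach column $2a-1$ to $S_a$ and column $2a$ to $S_{a+1}$ by legs of color $a$, where $S_5=S_1$. Both legs have difference vector $\ee_a+\ee_{a+1}$. The other edges are as follows.
\[
\begin{array}{c|c|c@{\qquad\qquad}c|c|c}
\text{edge}&\text{color}&\text{difference}&\text{edge}&\text{color}&\text{difference}\\ \hline
P\to S_3&\{1\}&(0,0,-2,-1)&P'\to S_1&\{3\}&(-2,-1,0,0)\\
P\to S_1&\{2\}&(-2,0,0,-1)&P'\to S_3&\{4\}&(0,-1,-2,0)\\
P\to S_2&\{3,4\}&(0,-2,0,1)&P'\to S_4&\{1,2\}&(0,1,0,-2)
\end{array}
\]
The table shows that this is a coloring and that (N2) holds. The only cycle is $P,S_1,P',S_3$. For (N3) take $e_0\colon P\to S_1$ and $j_a=2a-1$. The vectors $w_{j_a}+\ee_4$ are $(3,1,0,1)$, $(0,3,1,-1)$, $(0,0,3,2)$ and $(1,-2,0,4)$, which have the required types.
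\end{proof}

\section{Orders without a finite SAGBI basis}\label{sec:infinite}

\subsection{The cases \texorpdfstring{$\Gr(3,9)$ and $\Gr(4,8)$}{Gr(3,9) and Gr(4,8)}}

\begin{prop}\label{prop:necklace}
If $W$ has a necklace, then $\Gamma_\prec$ is not finitely generated for any order $\prec$ refining $W$. In particular this holds for the matrices of Lemmas \ref{lem:three} and \ref{lem:four}.
\end{prop}

\begin{proof}
Suppose $\Gamma_\prec$ is finitely generated. By Proposition \ref{prop:chain} and Lemma \ref{lem:basic}(2), it contains both $m\delta$ and $m\rho\delta$ for some $m\geq1$. Lemma \ref{lem:basic}(1) then gives $x^{m\rho\delta}\preceq x^{m\delta}\preceq x^{m\rho\delta}$. This contradicts $\delta\neq\rho\delta$.
\end{proof}

\subsection{Duality and the general case}
The algebras $R_{3,9}$ and $R_{6,9}$ are isomorphic, but they lie in different polynomial rings. We therefore have to construct a matching monomial order.

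\begin{prop}\label{prop:dual}
Some initial algebra of $R_{6,9}$ is not finitely generated.
\end{prop}

\begin{proof}
Let $X$ be of size $3\times 9$, and let $\prec$ refine the matrix of Example \ref{ex:running}. For $a\in\ZZ/3$ and $b=a+1$ put
\[
F_a=\{a^+,a^-,b^+,b^-\},\qquad G_a=\{a^+,a^0,a^-,b^-\},
\]
and abbreviate $\langle i,j,k\rangle=x_{a,i}\,x_{a+1,j}\,x_{a+2,k}$. Each minor with columns in $F_a$ or $G_a$ has a unique heaviest monomial. These monomials are
\begin{align*}
F_a:&\quad \langle a^+,a^-,b^+\rangle,\ \ \langle a^+,a^-,b^-\rangle,\ \ \langle a^+,b^+,b^-\rangle,\ \ \langle a^-,b^+,b^-\rangle,\\
G_a:&\quad \langle a^+,a^-,b^-\rangle,\ \ \langle a^0,a^-,b^-\rangle,\ \ \langle a^+,a^0,b^-\rangle,\ \ \langle a^+,a^-,a^0\rangle.
\end{align*}
In the list for $F_a$ take the three quotients of consecutive monomials. In the list for $G_a$ divide each of the last three monomials by the first. We claim that the resulting $18$ Laurent monomials are multiplicatively independent. Each quotient from $G_a$ contains a variable of column $a^0$ that occurs in no other quotient. Each of the remaining nine is a ratio of two variables in one row, and those in row $c$ are the edges of the path $(c-1)^+,(c-1)^-,c^+,c^-$. This proves the claim.

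Let $Z=(z_{Fj})$ be a generic $6\times9$ matrix whose rows are indexed by the six sets $F_a,G_a$. Call $z_{Fj}$ \emph{active} if $j\in F$, and call a monomial active if all its variables are. Define $\psi\colon\kk[Z]\to\kk[X]$ by sending inactive variables to $0$ and each active $z_{Fj}$ to $\pm[F\setminus j]$. We take the signs from Cramer's rule, so that the rows of $\psi(Z)$ lie in the kernel of $X$. Let $\mu$ be the linear map on exponents that sends an active $z_{Fj}$ to the exponent of $\inn_\prec[F\setminus j]$, and an inactive variable to $0$.

By the claim, $\mu$ is injective on active monomials with given row degrees. So if $g\in R_{6,9}$ is homogeneous and involves an active monomial, then $\psi(g)\neq0$ and
\begin{equation}\label{eq:psi}
\inn_\prec\psi(g)=\max\{x^{\mu(A)}: z^A\text{ is an active monomial of }g\}.
\end{equation}
The minor of $Z$ on the six columns $a^+,a^0$ involves the active monomial $\prod_az_{F_a,a^+}z_{G_a,a^0}$. Hence $\psi(Z)$ has rank $6$, and its rows are a basis of the kernel of $X$ over $\kk(X)$. Its maximal minors are then proportional to the signed complementary minors of $X$. In other words, there is a nonzero $h\in\kk(X)$ such that $\psi(g)=h^dg^*$ for all $g$ of degree $d$, where $g\mapsto g^*$ is the standard isomorphism $R_{6,9}\to R_{3,9}$. In particular every nonzero homogeneous $g$ involves an active monomial.

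Define a monomial order $\prec'$ on $\kk[Z]$ by comparing first total degrees, then degrees in the active variables, then images under $\mu$ with respect to $\prec$, and finally using any fixed monomial order. Let $H$ be the initial exponent of $h$, that is, the difference of those of its numerator and denominator. By \eqref{eq:psi}, the linear map $A\mapsto\mu(A)-(\deg A)H$ sends the initial exponent of $g$ to that of $g^*$. It therefore maps $\Gamma_{\prec'}$ onto $\Gamma_\prec$. The latter is not finitely generated by Proposition \ref{prop:necklace}, so neither is the former.
\end{proof}

\begin{theorem}\label{thm:main}
If $(r-2)(n-r-2)\geq4$, then $R_{r,n}$ has no finite SAGBI basis for some monomial order.
\end{theorem}

\begin{proof}
The pair $(r,n-r)$ is coordinatewise at least one of $(3,6)$, $(4,4)$ and $(6,3)$. These cases are covered by Propositions \ref{prop:necklace} and \ref{prop:dual}. Lemma \ref{lem:border} lets us increase either coordinate by one. The condition in its second part holds if we compare the exponent of $x_{**}$ first.
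\end{proof}

\begin{cor}\label{cor:rees}
Let $I\subset\kk[X]$ be the ideal of maximal minors. If $\Gamma_\prec$ is not finitely generated, then neither is the algebra $\bigoplus_k\inn_\prec(I^k)t^k$.
\end{cor}

\begin{proof}
This is the algebra of the semigroup of pairs $(A,k)$ with $x^A\in\inn_\prec(I^k)$. The function $\sum A_{aj}-rk$ is nonnegative on this semigroup. Its zero set is a copy of $\Gamma_\prec$, because the forms of total degree $rk$ in $I^k$ are the elements of degree $k$ in $R_{r,n}$. Finite generation would pass to this zero set.
\end{proof}

\subsection{Reverse lexicographic orders}
We imitate the weights of the running example by a Schur complement.

\begin{theorem}\label{thm:revlex}
If $r\geq9$ and $n-r\geq6$, then $R_{r,n}$ has no finite SAGBI basis for some reverse lexicographic order.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:border}, with the new variables $x_{a*}$ chosen smallest, it suffices to treat $R_{9,15}$. Let $W$ be as in Example \ref{ex:running}.

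We first observe that its necklace can be stretched. Given positive numbers $\sigma_a,\tau_a$, let $W(\sigma,\tau)$ arise from $W$ by replacing the entries $0,1,2,3$ of row $a$ by $-1,0,\sigma_a,\sigma_a+\tau_a$. In Lemma \ref{lem:three}, move the source $\ee_a$ to $\sigma_a\ee_a$, the sink $\ee_a+\ee_b$ with $a\ne b$ to $\sigma_a\ee_a+\sigma_b\ee_b$, and the sink $2\ee_a$ to $(\sigma_a+\tau_a)\ee_a$. Every edge of color $a$ now has as difference vector a negative multiple of $\ee_{a+2}$, and (N3) holds with the same columns. Hence the polynomials of Proposition \ref{prop:chain} have unique heaviest monomials $x^{\alpha+k\delta}$ and $x^{\alpha+k\rho\delta}$ for all the matrices $W(\sigma,\tau)$ at once.

Enlarge $X$ to a generic $9\times15$ matrix $\widetilde X$ by adding rows $a',a''$ and columns $c_a',c_a''$ for $a\in\ZZ/3$. We call the following entries \emph{active}:
\begin{itemize}
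\item the entries $s_a,p_a,t_a,q_a$ in positions $(a,c_a')$, $(a',c_a')$, $(a',c_a'')$, $(a'',c_a'')$;
\item for each $w_{aj}>0$, the entry $\xi_{aj}$ of column $j$ in row $a$, $a'$ or $a''$, according as $w_{aj}$ is $1$, $2$ or $3$.
\end{itemize}
Take a reverse lexicographic order in which the inactive variables are the smallest, followed by the six variables $p_a,q_a$.

For $f\in R_{3,9}$ of degree $d$, let $\tilde f\in R_{9,15}$ be obtained by adjoining the six new columns to each minor. As in Lemma \ref{lem:border}, the Schur complement formula shows that $\tilde f$ is well defined. Every element of degree $d$ having degree $d$ in each new column is of this form. Setting the inactive variables to zero turns $\tilde f$ into $(\prod_ap_aq_a)^df(X')$, where
\[
x'_{aj}=0,\quad \xi_{aj},\quad -\frac{s_a}{p_a}\,\xi_{aj},\quad \frac{s_at_a}{p_aq_a}\,\xi_{aj}
\qquad\text{for }w_{aj}=0,1,2,3\text{ respectively.}
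\]
Thus the active monomials of $\tilde f$ correspond to the monomials $x^A$ of $f$ supported on the positive entries of $W$. The correspondence is given by a linear map $\varphi$ on exponents, which is injective because of the factors $\xi_{aj}$.

Our order prefers active monomials to all others of the same degree. Among the active monomials of $\tilde f$ it first maximizes, lexicographically, the six numbers
\[
\sum_{j:\,w_{aj}\geq2}A_{aj}\qquad\text{and}\qquad\sum_{j:\,w_{aj}=3}A_{aj}\qquad(a\in\ZZ/3).
\]
On any finite set of exponents, this comparison agrees with comparison of $W(\sigma,\tau)$-weights for suitable positive $\sigma,\tau$. It follows that the initial semigroup of $R_{9,15}$ contains $\varphi(\alpha)+k\varphi(\delta)$ and $\varphi(\alpha)+k\varphi(\rho\delta)$ for all $k\geq 1$.

If this semigroup were finitely generated, it would contain $\varphi(m\delta)$ and $\varphi(m\rho\delta)$ for some $m\geq1$. The smaller of the two would be the initial exponent of an element of full degree in the new columns, hence of some $\tilde f$. But then $f$ involves both $x^{m\delta}$ and $x^{m\rho\delta}$ by Lemma \ref{lem:basic}(1). So $\tilde f$ involves the larger monomial as well, a contradiction.
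\end{proof}

\section{Generic weights}\label{sec:generic}

A necklace forces the equation $W\cdot\delta=W\cdot\rho\delta$, so its weights are never generic. With one more column we can build chains from two kinds of links whose errors in this equation cancel on average.

Fix a necklace for an $r\times n$ matrix $W$. Let $W^+$ be obtained by repeating column $1$ as column $n+1$. Let $\delta'$ be obtained from $\delta$ by moving its entry in column $1$ to column $n+1$. For a weight matrix $U$ put
\[
L_U(A)=U\cdot(A-\rho A).
\]
Then $L_U(\delta)$ and $L_U(\delta')$ are linearly independent linear forms in $U$ with integer coefficients, and both vanish at $W^+$.

\begin{prop}\label{prop:perturb}
There is an $\varepsilon>0$ with the following property. Suppose that the entries of $U-W^+$ have absolute value less than $\varepsilon$. Let $k\geq1$ and $\gamma_1,\dots,\gamma_k\in\{\delta,\delta'\}$, and suppose that all the numbers $s_i=L_U(\gamma_1+\dots+\gamma_i)$ satisfy $|s_i|<\varepsilon$. Then $\alpha+\gamma_1+\dots+\gamma_k\in\Gamma_\prec$ for every order $\prec$ refining $U$.
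\end{prop}

\begin{proof}
Form the chain of Proposition \ref{prop:chain}. Whenever $\gamma_i=\delta'$, move the leg of the $i$th copy from column $1$ to column $n+1$. The coloring $\kappa_k$ now has exponent $\alpha+\sum\gamma_i$, and we have a placement for $W^+$ in which it is the only compatible coloring. By Proposition \ref{prop:certificate}, it suffices to find a placement for $U$ with the same edge types. All implied constants below depend only on the necklace, and not on $k$.

For an edge $e$ colored by the interval $I=\{a,\dots,b\}$, put
\[
h_e(p)=p(I)-p(I+1)=p_a-p_{b+1}.
\]
An edge of type $\{I,I+1\}$ keeps its type under small displacements of its ends, provided that $h_e$ takes the same value on the two displacements. At an inner vertex, the forms $h_e$ are the successive differences of the coordinates at which the intervals begin. So they can take any prescribed values with sum zero.

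We assign a real label to each edge meeting the $i$th copy. A leg $e$ of the copy with column $j$ gets the label $h_e(u_j-w^+_j)$. These labels add up to $L_U(\gamma_i)-L_{W^+}(\gamma_i)=s_i-s_{i-1}$, where $s_0=0$. The added edge entering $Q_i$ gets $s_{i-1}$, and the added edge leaving $P_i$ gets $s_i$. The labels so far have total $s_i$ at the sinks of the copy, and also total $s_i$ at its sources. The remaining edges of the copy form a tree by (N1), with the sources and sinks as its two color classes. Removing leaves one at a time, we can label these edges so that the labels at every vertex add up to zero. The condition at the last vertex holds because the two totals agree. Each new label is a signed sum of the prescribed labels of this copy, so it is $O(\varepsilon)$.

Now displace each vertex $v$ of each copy by a vector $z_v=O(\varepsilon)$ such that $h_e(z_v)$ is the label of $e$ for every edge $e$ at $v$. Move the columns from $W^+$ to $U$, and put $Q_{k+1}$ at the new position of $P_k$. For small $\varepsilon$, all edges of type $\{I,I+1\}$ keep their types. This includes $P_i\to Q_{i+1}$ for $i<k$, which has the label $s_i$ in both copies. The $r$ added legs keep their one-element types, since these are given by strict inequalities. The edge $P_k\to Q_{k+1}$ still has difference vector zero.
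\end{proof}

\begin{theorem}\label{thm:open}
Suppose $(r-2)(n-r-2)>4$ and $n-r\geq5$. There is a nonempty open set $\cU\subset\RR^{r\times n}$ with the following properties.
\begin{enumerate}
\item If $U\in\cU$ has $\QQ$-linearly independent entries and $\prec$ refines $U$, then $C_\prec$ is not a rational polyhedral cone. In particular $\Gamma_\prec$ is not finitely generated.
\item The weights of this kind in any nonempty open subset of $\cU$ give continuum many distinct initial algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $(r,n)$ be $(3,10)$ or $(4,9)$, and use the necklace of Lemma \ref{lem:three} or Lemma \ref{lem:four}. Let $\cU$ consist of the matrices $U$ that are entrywise within $\varepsilon$ of $W^+$ and satisfy
\[
-\varepsilon<L_U(\delta)<0<L_U(\delta')<\varepsilon.
\]
This set is open, and it is nonempty because the two linear forms are independent. Put $\theta(U)=-L_U(\delta)/L_U(\delta')$. We claim that every order $\prec$ refining $U\in\cU$ satisfies
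\begin{equation}\label{eq:theta}
\theta(U)=\min\{t\in\RR:\delta+t\delta'\in C_\prec\}.
\end{equation}

By Lemma \ref{lem:basic}(1), the function $L_U$ is nonnegative on $\Gamma_\prec$, hence on $C_\prec$. So $\delta+t\delta'\in C_\prec$ implies $t\geq\theta(U)$. For the converse, choose $\gamma_i=\delta$ if $s_{i-1}\geq0$, and $\gamma_i=\delta'$ otherwise. All $s_i$ then lie between $L_U(\delta)$ and $L_U(\delta')$. Proposition \ref{prop:perturb} gives elements $\alpha+p_k\delta+q_k\delta'\in\Gamma_\prec$ with $p_k+q_k=k$, for which $p_kL_U(\delta)+q_kL_U(\delta')$ is bounded. Hence $p_k\to\infty$ and $q_k/p_k\to\theta(U)$. Dividing by $p_k$ proves \eqref{eq:theta}.

For a rational polyhedral cone the minimum in \eqref{eq:theta} is rational. But $\theta(U)$ is irrational when the entries of $U$ are independent over $\QQ$, which proves (1). On a nonempty open subset of $\cU$, such matrices have full measure and $\theta$ takes continuum many values on them. Since $\Gamma_\prec$ determines $\theta(U)$, this proves (2).

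In general, $(r,n-r)$ is coordinatewise at least $(3,7)$ or $(4,5)$. Enlarge the matrix by the steps of Lemma \ref{lem:border}. Take the open set of weights whose original block lies in the set above, and which satisfy $u_{a*}+u_{*j}<u_{aj}+u_{**}$ at each step of the second kind. Let $\iota$ be the composite embedding, and let $\rho$ rotate only the original rows. Then $L_U$ is still nonnegative on $C_\prec$, and $L_U(\iota A)=L_U(A)$. So \eqref{eq:theta} holds with $\iota\delta$ and $\iota\delta'$ in place of $\delta$ and $\delta'$, and we conclude as before.
\end{proof}

\begin{cor}\label{cor:random}
Fix $r\geq3$, and order monomials by an $r\times n$ weight matrix with independent standard Gaussian entries. There is a constant $q<1$, depending only on $r$, such that $R_{r,n}$ has a finite SAGBI basis with probability at most $q^{\lfloor n/(2r+4)\rfloor}$.
\end{cor}

\begin{proof}
Theorem \ref{thm:open} applies to matrices of size $r\times(2r+4)$. Choose $\lfloor n/(2r+4)\rfloor$ disjoint blocks of this size. They lie in $\cU$ independently, each with the same probability $1-q>0$. The entries are almost surely independent over $\QQ$. In that case one block in $\cU$ rules out finite generation, by Lemma \ref{lem:border}(1).
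\end{proof}

\section{Further comments and questions}\label{sec:further}

\subsection{What the tropical complex determines}
For generic weights, the types of points determine the initial ideals studied in \cite{ADS}, as well as the initial terms of all maximal minors. These type data are locally constant on a dense open set of weights. Theorem \ref{thm:open}(2) therefore shows that a single collection of types can belong to continuum many initial algebras of $R_{3,10}$. It would be interesting to know whether their Newton--Okounkov bodies can fail to be polytopes altogether.

\subsection{Finite cluster type}
If $r,n-r\geq3$, then Theorem \ref{thm:main} and the result of \cite{BC} for $R_{3,6}$ leave four cases, which we have not settled.

\begin{question}
Are all initial algebras of $R_{3,7}$, $R_{4,7}$, $R_{3,8}$ and $R_{5,8}$ finitely generated?
\end{question}

\subsection{Lexicographic orders}
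The proof of Theorem \ref{thm:revlex} relies on the fact that a reverse lexicographic order sets its smallest variables to zero. It does not apply to lexicographic orders.

\begin{question}
Does $R_{r,n}$ have a finite SAGBI basis for every lexicographic order?
\end{question}

\begin{thebibliography}{CMZ}

\bibitem[ADS]{ADS} A. Almousa, A. Dochtermann and B. Smith, \emph{Root polytopes, tropical types, and toric edge ideals}, arXiv:2209.09851.

\bibitem[BZ]{BZ} D. Bernstein and A. Zelevinsky, \emph{Combinatorics of maximal minors}, J. Algebraic Combin. 2 (1993).

\bibitem[BY]{BY} F. Block and J. Yu, \emph{Tropical convexity via cellular resolutions}, J. Algebraic Combin. 24 (2006).

\bibitem[BC]{BC} W. Bruns and A. Conca, \emph{Sagbi combinatorics of maximal minors and a Sagbi algorithm}, J. Symbolic Comput. 120 (2024).

\bibitem[CMZ]{CMZ} O. Clarke, F. Mohammadi and F. Zaffalon, \emph{Toric degenerations of partial flag varieties and combinatorial mutations of matching field polytopes}, arXiv:2206.13975.

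\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).

\bibitem[DS]{DS} M. Develin and B. Sturmfels, \emph{Tropical convexity}, Doc. Math. 9 (2004).

\bibitem[DJS]{DJS} A. Dochtermann, M. Joswig and R. Sanyal, \emph{Tropical types and associated cellular resolutions}, J. Algebra 356 (2012).

\bibitem[FR]{FR} A. Fink and F. Rinc\'on, \emph{Stiefel tropical linear spaces}, J. Combin. Theory Ser. A 135 (2015).

\bibitem[FP]{FP} S. Fomin and P. Pylyavskyy, \emph{Tensor diagrams and cluster algebras}, Adv. Math. 300 (2016).

\bibitem[HO]{HO} A. Higashitani and H. Ohsugi, \emph{Quadratic Gr\"obner bases of block diagonal matching field ideals and toric degenerations of Grassmannians}, arXiv:2010.07104.

\bibitem[KM]{KM} D. Kapur and K. Madlener, \emph{A completion procedure for computing a canonical basis for a $k$-subalgebra}, in Computers and Mathematics, Springer, 1989.

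\bibitem[KT]{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999).

\bibitem[Ko]{Ko} N. Kowaki, \emph{Tropical hyperplane arrangements and combinatorial mutations of the matching field polytopes of Grassmannians}, arXiv:2405.15215.

\bibitem[Kup]{Kup} G. Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. 180 (1996).

\bibitem[Kur]{Kur} S. Kuroda, \emph{The infiniteness of the SAGBI bases for certain invariant rings}, Osaka J. Math. 39 (2002).

\bibitem[LO]{LO} I. Le and E. O'Dorney, \emph{Geometry of positive configurations in affine buildings}, Doc. Math. 22 (2017).

\bibitem[MS]{MS} F. Mohammadi and K. Shaw, \emph{Toric degenerations of Grassmannians from matching fields}, Algebr. Comb. 2 (2019), arXiv:1809.01026.

\bibitem[Re]{Re} Z. Reichstein, \emph{SAGBI bases in rings of multiplicative invariants}, Comment. Math. Helv. 78 (2003).

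\bibitem[RS]{RS} L. Robbiano and M. Sweedler, \emph{Subalgebra bases}, in Commutative Algebra (Salvador, 1988), Lecture Notes in Math. 1430, Springer, 1990.

\bibitem[Sc]{Sc} J. Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. 92 (2006).

\bibitem[SS]{SS} D. Speyer and B. Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. 4 (2004).

\bibitem[St]{St} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

\bibitem[SZ]{SZ} B. Sturmfels and A. Zelevinsky, \emph{Maximal minors and their leading terms}, Adv. Math. 98 (1993).

\bibitem[TT]{TT} N. M. Thi\'ery and S. Thomass\'e, \emph{Convex cones and SAGBI bases of permutation invariants}, in Invariant Theory in All Characteristics, CRM Proc. Lecture Notes 35, Amer. Math. Soc., 2004.

\end{thebibliography}
\end{document}
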